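\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the sharp bound on the fractional perimeter in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, by comparison with tangent disks, of the theorem of Frank and Ivanisvili that disks are the only planar sets of given perimeter whose fractional perimeter is largest.
\end{abstract}


\section{Main result}

Let $E\subset\R^2$ be a measurable set of finite, positive area, and let $P(E)$ be its De Giorgi perimeter; see \cite{Maggi}. For $0<s<1$, the fractional perimeter of $E$ is
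\[
P_s(E):=\iint_{E\times E^c}\frac{\dd y\dd x}{|x-y|^{2+s}}\,.
\]
When the area is prescribed, disks minimize $P$, by the isoperimetric inequality, and they also minimize $P_s$ \cite{AL,FS}. The following theorem of Frank and Ivanisvili \cite{FI} compares the two perimeters with each other.

\begin{theorem}\label{thm:main}
Let $0<s<1$, and let $E\subset\R^2$ be measurable with $0<|E|<\infty$ and $P(E)<\infty$. Then
\begin{equation}\label{eq:main}
P_s(E)\leq\frac{\pi^{s-1/2}}{s(2-s)}\,\frac{\Gamma((1-s)/2)}{\Gamma(1-s/2)}\,P(E)^{2-s}\,,
\end{equation}
and the two sides are equal precisely when $E$ is a disk up to a null set.
\end{theorem}

This answers the planar case of a question of Maz'ya \cite[Problem 1]{Mazya}. The proof in \cite{FI} shows that optimizers exist, are convex and are regular, and then solves their Euler--Lagrange equation. Independently, Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ} obtained \eqref{eq:main} for bounded $C^1$ domains by passing to the convex hull and following its parallel bodies. The convex case also follows from the Brunn--Minkowski inequality for $P_s$ due to Liu, Lu and Sun \cite{LLS}.

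The closest earlier work is that of Fan, Li and Zhang \cite{FLZ}. Their theorem is the three-dimensional analogue of Theorem \ref{thm:main}, but their method applies in the plane as well. They slice a smooth set into chords, compute the endpoint and angular distributions of the invariant measure on these chords, and combine H\"older's inequality with an inequality of Bj\"orck \cite{Bjorck}. For the cases of equality they prove a remainder estimate, pass it through a smooth approximation and invoke the equality case of the isoperimetric inequality.

Our proof needs no chord measure, no convexification and no approximation of the set. It applies directly to sets of finite perimeter, without their structure theory. We write $sP_s(E)$ as the boundary integral of a potential of $E$, and subtract from the kernel a term that makes it positive exactly on the unit disk tangent at the boundary point in question. Replacing $E$ by this disk can then only increase the potential, which also settles the cases of equality (Section \ref{sec:disks}). By the divergence theorem, the subtracted term contributes a double boundary integral, and this is bounded by $P(E)^2$ with the sharp constant (Section \ref{sec:sharp}).

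Two ideas are borrowed. Viewing a set from one boundary point, with a tangent disk as the optimizer, is the ``Little Prince'' approach of Kloeckner and Kuperberg \cite{KK} to the classical isoperimetric inequality; see also H\'elein's calibration \cite{Helein}. Bounding the sum of two cosines by the distance between the normals, in order to apply Bj\"orck's inequality, is taken from \cite[Proposition 3.1]{FLZ}. The new ingredient is the comparison in Proposition \ref{prop:disks}, together with the elementary inequality \eqref{eq:ab} that makes it useful.


\section{Comparison with tangent disks}\label{sec:disks}

From now on $s$ and $E$ are as in Theorem \ref{thm:main}. Finiteness of the perimeter means that there are a Borel measure $\mu$ on $\R^2$ of total mass $P(E)$ and a Borel map $\nu:\R^2\to\mathbb S^1$ such that
\begin{equation}\label{eq:gauss}
\int_E\operatorname{div}X\dd y=\int X\cdot\nu\dd\mu
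\qquad\text{for all}\ X\in C^1_c(\R^2;\R^2)\,;
\end{equation}
see \cite[Chapter 12]{Maggi}. For a smooth set, $\mu$ is arclength on the boundary and $\nu$ is the outer normal. Note that $P(E)>0$, since $\chi_E$ is not almost everywhere constant. We put
\[
a(x,y):=\nu(x)\cdot\frac{x-y}{|x-y|}\quad\text{for}\ x\neq y\,,
\qquad a(x,x):=0\,,
\]
and, writing $t_+:=\max\{t,0\}$,
\[
Q(E):=\iint a(x,y)_+^{1-s}\,a(y,x)\dd\mu(y)\dd\mu(x)\,,
\qquad
m:=\int_{-\pi/2}^{\pi/2}\cos^{2-s}\alpha\dd\alpha\,.
\]
This section is devoted to the following bound.

\begin{proposition}\label{prop:disks}
We have
\begin{equation}\label{eq:disks}
sP_s(E)\leq\frac{2^{1-s}s\,m}{1-s}\,P(E)+2^{-s}Q(E)\,,
\end{equation}
with equality if and only if $E$ is a disk of radius one up to a null set.
\end{proposition}

\begin{proof}
Fix $x$, abbreviate $r=|x-y|$ and $a=a(x,y)$, and consider
\[
F_x(y):=\frac{a}{r^{1+s}}-\frac{a_+^{1-s}}{2^s\,r}\,.
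\]
Two integrations by parts, carried out in Lemma \ref{lem:parts} below, give
\begin{equation}\label{eq:difference}
sP_s(E)-2^{-s}Q(E)=\int\int_E F_x(y)\dd y\dd\mu(x)\,.
\end{equation}

Let $D_x$ be the open unit disk centered at $x-\nu(x)$. Since $|y-x+\nu(x)|^2=1-r(2a-r)$, this disk is the set $\{0<r<2a\}$. If $a<0$, then $F_x<0$. If $a>0$, then
\[
F_x=\frac ar\left(r^{-s}-(2a)^{-s}\right).
\]
Hence $F_x$ is positive in $D_x$ and negative almost everywhere outside, and so
\begin{equation}\label{eq:bathtub}
\int_{D_x}F_x\dd y-\int_E F_x\dd y=\int_{E\Delta D_x}|F_x|\dd y\geq0\,,
\end{equation}
with equality if and only if $|E\Delta D_x|=0$. In polar coordinates around $x$, with $a=\cos\alpha$,
\[
\int_{D_x}F_x\dd y=\int_{-\pi/2}^{\pi/2}\int_0^{2a}a\left(r^{-s}-(2a)^{-s}\right)\dd r\dd\alpha=\frac{2^{1-s}s\,m}{1-s}\,.
\]
Integrating \eqref{eq:bathtub} against $\mu$ and using \eqref{eq:difference}, we obtain \eqref{eq:disks}. Equality holds if and only if $|E\Delta D_x|=0$ for $\mu$-almost every $x$. Since $\mu\neq0$, this happens exactly when $E$ is a unit disk up to a null set.
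\end{proof}

We still have to justify \eqref{eq:difference}. It follows from the next two formulas, the first of which is standard.

\begin{lemma}\label{lem:parts}
We have
\begin{equation}\label{eq:parts1}
sP_s(E)=\int\int_E\frac{a(x,y)}{|x-y|^{1+s}}\dd y\dd\mu(x)
\end{equation}
and, for every $x\in\R^2$,
\begin{equation}\label{eq:parts2}
\int_E\frac{a(x,y)_+^{1-s}}{|x-y|}\dd y=\int a(x,y)_+^{1-s}\,a(y,x)\dd\mu(y)\,.
\end{equation}
\end{lemma}

\begin{proof}
All integrals converge absolutely. Indeed, $\int_E|x-y|^{-\beta}\dd y\leq 2\pi/(2-\beta)+|E|$ for $0<\beta<2$, and $P_s(E)=\int|E\setminus(E-h)|\,|h|^{-2-s}\dd h$ is finite because $|E\setminus(E-h)|\leq\min\{|E|,|h|P(E)\}$.

Fix $x$ and write $y=x+ru$ with $u\in\mathbb S^1$. For $g\in C^1(\mathbb S^1)$ and $\phi\in C_c^1((0,\infty))$, the field $X(y)=g(u)\phi(r)u/r$ has divergence $g(u)\phi'(r)/r$. Since $u\cdot\nu(y)=a(y,x)$, formula \eqref{eq:gauss} becomes
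\begin{equation}\label{eq:radial}
\int_E g(u)\,\frac{\phi'(r)}r\dd y=\int g(u)\,\frac{\phi(r)}r\,a(y,x)\dd\mu(y)\,.
\end{equation}
No derivative of $g$ appears here, so \eqref{eq:radial} extends to all continuous $g$ by uniform approximation. Choose $\eta_k\in C_c^1((0,\infty))$ with $0\leq\eta_k\leq1$, $\eta_k=1$ on $[1/k,k]$ and $\sup_{k,r}|r\eta_k'(r)|<\infty$.

Taking $g(u)=(-u\cdot\nu(x))_+^{1-s}$ and $\phi=r\eta_k$ in \eqref{eq:radial}, we get \eqref{eq:parts2} by dominated convergence.

Now take $g=1$ and $\phi=r^{-s}\eta_k$. The integral of $\phi'(r)/r$ over $\R^2$ vanishes, so the left side of \eqref{eq:radial} equals $-\int_{E^c}\phi'(r)r^{-1}\dd y$. As $k\to\infty$, the function $-\phi'(r)/r$ tends to $sr^{-2-s}$, and it is dominated by a fixed multiple of $r^{-2-s}$. Integrating over $x\in E$ and using dominated convergence on both sides, we get \eqref{eq:parts1} with the names of $x$ and $y$ exchanged.
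\end{proof}


\section{The sharp inequality}\label{sec:sharp}

\subsection{The double boundary integral}

In view of Proposition \ref{prop:disks}, what is left is to estimate $Q(E)$.

\begin{proposition}\label{prop:Q}
We have $Q(E)\leq\frac m\pi\,P(E)^2$, and disks give equality.
\end{proposition}

\begin{proof}
For all real numbers $a$ and $b$,
\begin{equation}\label{eq:ab}
a_+^{1-s}\,b+b_+^{1-s}\,a\leq2\left|\frac{a+b}2\right|^{2-s}.
\end{equation}
Indeed, the left side is nonpositive unless $a,b>0$. In that case it equals $(ab)^{1-s}(a^s+b^s)$, and we use $ab\leq(\frac{a+b}2)^2$ and $a^s+b^s\leq2(\frac{a+b}2)^s$.

We apply this with $a=a(x,y)$ and $b=a(y,x)$. Writing $\nu=(\cos\theta,\sin\theta)$, we have for $x\neq y$
\[
|a+b|=\left|(\nu(x)-\nu(y))\cdot\frac{x-y}{|x-y|}\right|
\leq|\nu(x)-\nu(y)|=2\left|\sin\frac{\theta(x)-\theta(y)}2\right|.
\]
Symmetrizing the definition of $Q(E)$ in $x$ and $y$, and then using Lemma \ref{lem:bjorck} below, we find
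\[
Q(E)\leq\iint\left|\sin\frac{\theta(x)-\theta(y)}2\right|^{2-s}\dd\mu(y)\dd\mu(x)
\leq\frac{P(E)^2}{2\pi}\int_0^{2\pi}\sin^{2-s}\frac t2\dd t=\frac m\pi\,P(E)^2\,.
\]
On the boundary of a disk, $a=b=|\nu(x)-\nu(y)|/2$ and $\theta$ is uniformly distributed, so both inequalities are equalities.
\end{proof}

The lemma just used is Bj\"orck's inequality \cite{Bjorck} for the circle. We include the usual Fourier proof.

\begin{lemma}\label{lem:bjorck}
Let $0<p<2$, let $\mu$ be a Borel measure of finite mass $L$, and let $\theta$ be a real Borel function. Then
\[
\iint\left|\sin\frac{\theta(x)-\theta(y)}2\right|^p\dd\mu(y)\dd\mu(x)\leq\frac{L^2}{2\pi}\int_0^{2\pi}\sin^p\frac t2\dd t\,.
\]
\end{lemma}

\begin{proof}
By the binomial series,
\[
\left|\sin\frac t2\right|^p=2^{-p/2}(1-\cos t)^{p/2}=2^{-p/2}\Big(1-\sum_{k\geq1}c_k\cos^kt\Big)
\]
with $c_k>0$ and $\sum_k c_k=1$. Expanding $\cos^kt=2^{-k}(e^{it}+e^{-it})^k$ turns this into an absolutely convergent Fourier series $\sum_n b_ne^{int}$ with $b_n\leq0$ for $n\neq0$. The double integral therefore equals $\sum_n b_n|\int e^{in\theta}\dd\mu|^2\leq b_0L^2$, which is the claim.
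\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Both sides of \eqref{eq:main} are homogeneous of degree $2-s$ under dilations, so we may assume that $P(E)=2\pi$. Propositions \ref{prop:disks} and \ref{prop:Q} then give
\begin{equation}\label{eq:final}
sP_s(E)\leq2^{2-s}\pi m\left(\frac s{1-s}+1\right)=\frac{2^{2-s}\pi m}{1-s}\,,
\end{equation}
with equality if and only if $E$ is a unit disk up to a null set. By Euler's beta integral,
\[
m=\sqrt\pi\,\frac{\Gamma((3-s)/2)}{\Gamma(2-s/2)}=\sqrt\pi\,\frac{1-s}{2-s}\,\frac{\Gamma((1-s)/2)}{\Gamma(1-s/2)}\,,
\]
so \eqref{eq:final} is \eqref{eq:main} for $P(E)=2\pi$. \qed

\subsection{Additional remark}

Keeping the right side of \eqref{eq:bathtub} yields a stability estimate. In $D_x$ we have $r<2a\leq2$, and hence
\[
F_x=\frac{sa}r\int_r^{2a}\frac{\dd t}{t^{1+s}}\geq\frac s{16}\,r(2a-r)\,.
\]
The function $r(2a-r)=1-|y-x+\nu(x)|^2$ maps Lebesgue measure on $D_x$ to $\pi$ times Lebesgue measure on $[0,1]$. Its integral over $D_x\setminus E$ is therefore at least $|D_x\setminus E|^2/(2\pi)$. Consequently, if $P(E)=2\pi$,
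\[
P_s(E)+\frac1{16}\,\inf_D|D\setminus E|^2\leq\frac{2^{2-s}\pi m}{s(1-s)}\,,
\]
where $D$ ranges over all unit disks. Since $|E|\leq\pi$ by the isoperimetric inequality, we have $|E\Delta D|\leq2|D\setminus E|$, so the deficit in \eqref{eq:main} controls $\inf_D|E\Delta D|^2$.


\end{document}
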